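\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the area of non-autonomous Julia sets at the boundary of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Julia sets of sequences of polynomials chosen from a closed disk in the quadratic family, or from a closed ball of monic polynomials of any degree. We prove that all these Julia sets have zero area if and only if every finite composition of maps from the interior is hyperbolic, and that in this case they are uniformly porous. Nothing is assumed about the maps on the boundary. As an application, whenever $|c_n|\leq1/4$ for all $n$, the Julia set of the sequence $z^2+c_n$ is a Jordan curve of zero area, with dimension bounded away from $2$. This settles the borderline case of a theorem of Br\"uck. The constant $1/4$ cannot be increased.
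\end{abstract}
\maketitle

\section{Introduction}
Let $\omega=(f_1,f_2,\cdots)$ be a sequence in a compact set of polynomials of degree $m\geq2$, and set
$$F_0={\rm id},\qquad F_n=f_n\circ\cdots\circ f_1.$$
The Julia set $J(\omega)$ is the set where $\{F_n\}$ fails to be normal. Equivalently, it is the boundary of the set of points with bounded orbit. The study of these sets goes back to Forn\ae ss and Sibony \cite{FS}. The basic example is
$$f_n(z)=z^2+c_n,\qquad |c_n-a|\leq r.$$
We are interested in the following problem: for which sets of parameters does \emph{every} Julia set $J(\omega)$ have zero area? For $a=0$, Br\"uck \cite{Br} obtained the following result.

\begin{theoremA}[Br\"uck]
If $r<1/4$ and $|c_n|\leq r$ for all $n$, then $J(\omega)$ is a quasicircle. In particular, it has zero area.
\end{theoremA}

For $r=1/4$ all the Julia sets are still connected \cite{BBR}, while for $r>1/4$ almost all of them are totally disconnected \cite{LZ}. Theorem A does not cover $r=1/4$. As far as we know, it has remained open whether all the Julia sets are then Jordan curves, and whether they all have zero area. Some care is needed here, because a parabolic point can produce positive area in non-autonomous dynamics. Benedicks, Jones, Jonsson and Yampolsky used the parabolic point of $z^2+1/4$ to construct a Julia set of positive area with $c_n\in\{0,1/4,1/2\}$; see \cite{Co,Wa}.

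A compact set $E\subset\C$ is called \emph{$\alpha$-porous} if every disk of radius $s\leq1$ centered on $E$ contains a disk of radius $\alpha s$ disjoint from $E$. The closest general result on our problem is a special case of \cite[Theorem 1.16]{Su06}.

\begin{theoremB}[Sumi]
If the sequences in a compact family of polynomials form a semi-hyperbolic fibered system, then all their Julia sets are $\alpha$-porous with a common $\alpha>0$.
\end{theoremB}

\begin{remark}
{\rm Sumi \cite{Su11} also proved that for every disk of parameters, \emph{almost every} sequence has a Julia set of zero area. Neither result decides the case $r=1/4$. The system is then not semi-hyperbolic, since it contains $z^2+1/4$, and the sequences that cause difficulty may form a null set.}
\end{remark}

The purpose of this paper is to solve the problem for all disks in the quadratic family and for a large class of families in every degree. Let $\Gamma$ be a nonempty compact set of polynomials of degree $m$. Let $W$ be a complex vector space of polynomials of degree less than $m$, with a Hermitian norm. Set
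$$\cB:=\{f+u:f\in\Gamma,\ u\in W,\ \|u\|\leq1\},\qquad
\cB_0:=\{f+u:f\in\Gamma,\ u\in W,\ \|u\|<1\}.$$
We call $\cB$ \emph{admissible} if it is of one of the following two types:
\begin{itemize}
\item[(I)] $W$ contains the polynomials $1$ and $z$;
\item[(II)] $\Gamma=\{z^2+a\}$ and $W=\C$, so that $\cB=\{z^2+c:|c-a|\leq r\}$ for some $r>0$.
\end{itemize}
For example, the closure of any bounded domain with $C^2$ boundary in the space of monic polynomials of degree $m$ is of type (I), with $\cB_0$ equal to the domain itself. Our main result is the following theorem.

\begin{theorem}\label{T1}
For an admissible family $\cB$, the following are equivalent:
\begin{itemize}
\item[(1)] every finite composition of elements of $\cB_0$ is a hyperbolic polynomial;
\item[(2)] there is $\alpha>0$ such that $J(\omega)$ is $\alpha$-porous for all $\omega\in\cB^{\N}$;
\item[(3)] there is $d<2$ such that $J(\omega)$ has upper box dimension at most $d$ for all $\omega\in\cB^{\N}$;
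\item[(4)] $J(\omega)$ has zero area for all $\omega\in\cB^{\N}$;
\item[(5)] $J(\omega)$ has zero area for all periodic $\omega\in\cB_0^{\N}$.
\end{itemize}
\end{theorem}

Condition (1) involves only $\cB_0$, whereas (2)--(4) concern the closed family. Thus, when the radius of a disk or a ball grows, zero area persists up to and including the radius at which hyperbolicity is lost. Ordinary iteration behaves differently: Buff and Ch\'eritat \cite{BC} found Julia sets of positive area with parameters on the boundary of the main cardioid.

The main point of the proof is Proposition \ref{P1}. It says that two nearby points of one Julia set cannot both be close to the postcritical set of the family, relative to their mutual distance. The reason is that a single map of the family cannot keep two different points on the boundary of the postcritical set for long. The proposition gives holes in the Julia set away from all critical values. We pull these holes back by the Koebe theorem, as is usual in proofs of porosity \cite{PR,Su06}.

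\begin{remark}
{\rm Purely additive families $\{f+c:|c|\leq r\}$ with $\deg f\geq3$ are not admissible, and we do not treat them.}
\end{remark}

In the quadratic family the criterion can be read from the topology of the Julia sets.

\begin{theorem}\label{T2}
Let $\cB=\{z^2+c:|c-a|\leq r\}$, and assume that the open disk $|c-a|<r$ meets the Mandelbrot set. Then all $J(\omega)$, $\omega\in\cB^{\N}$, have zero area if and only if all of them are connected.
\end{theorem}

If the open disk contains a superattracting parameter, Watanabe \cite{Wa} showed that the last condition holds exactly when $r$ is at most the bifurcation radius $r_{\rm bif}(a)$ of the random system. So this radius is also the exact threshold for zero area. For $a=0$ we obtain the borderline case of Theorem A.

\begin{theorem}\label{T3}
There is a constant $d<2$ such that, whenever $|c_n|\leq1/4$ for all $n$, the Julia set of the sequence $z^2+c_n$ is a Jordan curve of upper box dimension at most $d$. In particular, it has zero area. For every $r>1/4$ there is a periodic sequence with $|c_n|<r$ whose Julia set has positive area.
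\end{theorem}

\section{The postcritical set of an admissible family}

\subsection{Basic notations}
We fix an admissible family $\cB$. For classical facts on the iteration of a single polynomial we refer to \cite{Mi}.
\begin{itemize}
\item[(1)] $\B(z,s)$ is the open disk with center $z$ and radius $s$.

\item[(2)] For nonnegative quantities, $A\preccurlyeq B$ means $A\leq CB$ with $C$ depending only on $\Gamma$, $W$ and the norm. We write $A\asymp B$ if $A\preccurlyeq B$ and $B\preccurlyeq A$.

\item[(3)] We fix $R\geq1$ such that for every $f\in\cB$ we have $|f(z)|\geq2|z|$ when $|z|\geq R$, and all critical points and critical values of $f$ lie in $\B(0,R)$. Only finite critical points are considered.

\item[(4)] For $\omega=(f_1,f_2,\cdots)\in\cB^{\N}$ we set $\omega^n:=(f_{n+1},f_{n+2},\cdots)$. Then
$$J(\omega)=F_n^{-1}(J(\omega^n))\subseteq\B(0,R).$$

\item[(5)] For each $f\in\cB$ we choose a decomposition $f=f_*+u$ with $f_*\in\Gamma$ and $\|u\|\leq1$, and set $f^t:=f_*+(1-t)u$. For $0<t\leq1$ and every constant $b$ with $|b|<t/\|1\|$, we have $f^t+b\in\cB_0$.

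\item[(6)] A \emph{word} is a composition of one or more elements of $\cB_0$. We denote by $O$ the set of all critical values of all words, and by $P$ its closure in $\C$. We set
$$D(z):={\rm dist}(z,P)\qquad{\rm and}\qquad I(z):={\rm dist}(z,\C\setminus O).$$
If $|z|\leq R$, then $D(z)\leq2R$, and any point of $P$ nearest to $z$ has modulus at most $3R$.
\end{itemize}

\subsection{Invariance and thickness}
\begin{lemma}\label{L21}
\begin{itemize}
\item[{\rm(a)}] The set $O$ is open, and $f(P)\subseteq O$ for all $f\in\cB_0$. For all $f\in\cB$ we have $f(O)\subseteq O$ and $f(P)\subseteq P$. All critical values of compositions of elements of $\cB$ lie in $P$.
\item[{\rm(b)}] If $y\in P$, $|y|\leq3R$ and $0<s\leq1$, then $O\cap\B(y,s)$ contains a disk of radius $\asymp s$.
\item[{\rm(c)}] If $O\neq\C$, then $O\cap J(\omega)=\emptyset$ for all $\omega\in\cB^{\N}$, and every word is hyperbolic.
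\end{itemize}
\end{lemma}

\begin{proof}
(a) If $f\in\cB_0$, then $f+b\in\cB_0$ for all small constants $b$. Hence $O$ is open. The chain rule gives $f(O)\subseteq O$ for $f\in\cB_0$. Given $y\in P$, choose $y'\in O$ close to $y$ and put $b=f(y)-f(y')$. Then $f(y)=(f+b)(y')\in O$.

Now let $f\in\cB$ and $y\in O$. By the Hurwitz theorem, for small $t>0$ there is $y_t\in O$ with $f^t(y_t)=f(y)$. Thus $f(y)\in O$. The last two assertions follow by continuity.

(b) By approximation, it is enough to treat $y\in O$ with $|y|\leq4R$. There is $f\in\cB_0$ such that either $y=f(y')$ with $y'\in O$, or $y$ is a critical value of $f$.

In the first case $|y'|\leq2R$, and we put $y(t):=f^t(y')$. In the second case we put $y(t):=f^t(c(t))$, where $c(t)$, $0\leq t\leq1$, is a continuous branch of critical points of $f^t$ with $f(c(0))=y$. This branch is analytic outside a finite set, and there $y'(t)=-u(c(t))$ is bounded. In both cases
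$$|y(t)-y|\preccurlyeq t\qquad{\rm and}\qquad\B(y(t),t/\|1\|)\subseteq O.$$
It remains to take for $t$ a small fixed multiple of $s$.

(c) Let $w\notin O$ and $f\in\cB_0$. By (a), for all small $b$ the solutions of $f(z)+b=w$ lie outside $O$. So $\C\setminus O$ is infinite. Since $F_n(O)\subseteq O$, the Montel theorem gives $O\cap J(\omega)=\emptyset$.

If $g$ is a word, then $g(P)\subseteq O$, and hence $P\cap J(g)=\emptyset$. As $P$ contains the closure of the orbits of all critical values of $g$, the polynomial $g$ is hyperbolic.
\end{proof}

\section{Pairs of points near the postcritical set}
Throughout this section we assume $O\neq\C$. Our goal is the following proposition.

\begin{proposition}\label{P1}
There is $0<\kappa<1$ such that for all $\omega\in\cB^{\N}$ and all $x,z\in J(\omega)$ with $|x-z|\leq\kappa$,
$$D(x)+D(z)\geq\kappa|x-z|.$$
\end{proposition}

\subsection{Two orbits in the Julia set}
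For distinct points $x,z\in J(\omega)$ we write
$$x_k:=F_k(x),\quad z_k:=F_k(z),\quad h_k:=|x_k-z_k|,\quad e_k:=D(x_k)+D(z_k),$$
and $q_k:=e_k/h_k$ when $h_k>0$. Let $C_0$ be the maximum of $|f''(w)|$ over $f\in\cB$ and $|w|\leq3R$. If $h_k>0$, the Taylor formula gives $|f_{k+1}'(x_k)|\leq h_{k+1}/h_k+C_0h_k$, and hence
\begin{equation}\label{e31}
|f_{k+1}(w)-x_{k+1}|\leq(h_{k+1}+2C_0h_k^2)\frac{|w-x_k|}{h_k}\qquad{\rm if}\ |w-x_k|\leq h_k.
\end{equation}
The same holds with $z_k,z_{k+1}$ in place of $x_k,x_{k+1}$.

If $v\in P$, the closed disk with center $v$ and radius $I(v)$ lies in $P$, and its interior lies in $O$. Therefore
\begin{equation}\label{e32}
D(w)\leq|w-v|-I(v)\qquad{\rm for}\ v\in P,\ w\notin O.
\end{equation}
By Lemma \ref{L21}(c), this applies to $w=x_k$ and to $w=z_k$.

\begin{lemma}\label{L31}
If $h_k>0$ for all $k$, then $\sum_kh_k^2/h_{k+1}=\infty$.
\end{lemma}

\begin{proof}
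Suppose that the sum $S$ is finite, and let $|w-x|\leq e^{-2C_0S}h_0$. By (\ref{e31}) and induction,
$$\frac{|F_n(w)-x_n|}{h_n}\leq e^{-2C_0S}\prod_{k<n}\Big(1+2C_0\frac{h_k^2}{h_{k+1}}\Big)\leq1.$$
Thus all points near $x$ have bounded orbits, which contradicts $x\in J(\omega)$.
\end{proof}

\subsection{The proof of Proposition \ref{P1} for type (I)}
\ \vspace{0.2cm}

\noindent{\bf Claim 1.} There is $\gamma_1>0$ such that for all $f\in\cB$ and all $y,y'\in P$ with $|y|,|y'|\leq3R$,
$$I(f(y))+I(f(y'))\geq\gamma_1|y-y'|^2.$$

Write $f=f_*+u$. Define $k_y\in W$ by $v(y)=\langle v,k_y\rangle$ for all $v\in W$. Since $1\in W$, we have $\|k_y\|\asymp1$. The points $f_*(y)+v(y)$ with $\|v\|<1$ fill the disk $\B(f_*(y),\|k_y\|)$, and they lie in $O$ by Lemma \ref{L21}(a). Hence
$$I(f(y))\geq\|k_y\|-|u(y)|.$$
Let $n_y$ be a unit vector proportional to $k_y$ with $\langle u,n_y\rangle=|u(y)|/\|k_y\|$. Then
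$$\|u-n_y\|^2\leq2-2\frac{|u(y)|}{\|k_y\|}\preccurlyeq I(f(y)),$$
and likewise for $y'$. The polynomial $\ell(w)=w-y$ belongs to $W$ and has bounded norm. It satisfies $\langle\ell,n_y\rangle=0$ and $|\langle\ell,n_{y'}\rangle|\asymp|y-y'|$. Thus
$$|y-y'|\preccurlyeq\|n_y-n_{y'}\|\leq\|u-n_y\|+\|u-n_{y'}\|,$$
and Claim 1 follows.

\vspace{0.2cm}
Set $\kappa:=\min\{1/2,\gamma_1/(16C_0)\}$. Suppose that $h_k>0$ and $q_k<\kappa$. Let $y,y'\in P$ be nearest to $x_k,z_k$ respectively, so that $|y-y'|\geq h_k/2$. By (\ref{e31}), (\ref{e32}) and Claim 1,
$$0\leq e_{k+1}\leq q_k(h_{k+1}+2C_0h_k^2)-\frac{\gamma_1}{4}h_k^2\leq q_kh_{k+1}-\frac{\gamma_1}{8}h_k^2.$$
It follows that $h_{k+1}>0$ and
$$q_{k+1}\leq q_k-\frac{\gamma_1}{8}\cdot\frac{h_k^2}{h_{k+1}}.$$
If $q_0<\kappa$, this holds for all $k$ by induction. Then $\sum h_k^2/h_{k+1}<\infty$, contrary to Lemma \ref{L31}. Hence $q_0\geq\kappa$. \qed

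\subsection{The proof of Proposition \ref{P1} for type (II)}
Now $f_k(w)=w^2+a+u_k$ with $|u_k|\leq r$. We choose unit complex numbers $\nu_k$ with $u_k=|u_k|\nu_k$. Lemma \ref{L21}(a) gives
\begin{equation}\label{e33}
\B(y^2+a,r)\subseteq O\qquad{\rm for\ all}\ y\in P.
\end{equation}
The proof of Claim 1 breaks down, since a constant moves all points in the same direction. We use two consecutive maps instead. This works except along one kind of orbit, which the next lemma excludes. Its proof is given in Appendix A.

\begin{lemma}\label{L32}
There is no bounded sequence $\xi_k\in P\setminus\{0\}$, together with numbers $u_k$ of modulus $r$, such that for all $k\geq1$
\begin{equation}\label{e34}
\xi_{k+1}=\xi_k^2+a+u_{k+1},\qquad u_{k+1}=u_k\frac{\xi_k}{|\xi_k|},\qquad\re(\xi_k\overline{u_k})=0,
\end{equation}
and $\inf_n\prod_{k=1}^n|2\xi_k|>0$.
\end{lemma}

\begin{remark}
{\rm The first two relations in (\ref{e34}) say that $(\xi_k,u_k/r)$ is an orbit of the boundary map used in the theory of systems with bounded noise; see \cite{KL}.}
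\end{remark}

\noindent\emph{Step 1: Stay away from the critical point}

\vspace{0.2cm}
\noindent We show that there is $\rho>0$ such that
\begin{equation}\label{e35}
|x|\geq2\rho\qquad{\rm whenever}\ x\in J(\omega)\ {\rm and}\ D(x)\leq\rho.
\end{equation}
If $0\notin P$, take $\rho=D(0)/3$.

Suppose $0\in P$. Since $O$ is a union of open disks of radius $r$, one such disk $U\subseteq O$ has $0$ in its closure. Let $|u|=r$. The set $\{\zeta:\re(\zeta^2\overline u)>0\}$ is a nonempty open cone, symmetric about $0$. So it contains a point $\zeta$ with $s\zeta\in U$ for all small $s>0$. For small $s$ we also have $|u-s^2\zeta^2|<r$, and (\ref{e33}) gives $a+u\in O$. Thus $O$ contains the closed disk $|c-a|\leq r$. By compactness there is $\rho>0$ such that every $f\in\cB$ maps $\B(0,2\rho)$ into $O$. Now (\ref{e35}) follows from Lemma \ref{L21}(c).

\vspace{0.2cm}
\noindent\emph{Step 2: An estimate for two consecutive maps}

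\vspace{0.2cm}
\noindent For $k\geq1$ set
$$\theta_k(w):=\Big|u_k-r\nu_{k+1}\frac{\overline w}{|w|}\Big|\quad(w\neq0),\qquad\theta_k(0):=r.$$
We show that
\begin{equation}\label{e36}
\theta_k(w)^2\preccurlyeq I(f_{k+1}(w))\qquad{\rm if}\ w\in f_k(P)\ {\rm and}\ \rho\leq|w|\leq2R.
\end{equation}
Put $v:=r\nu_{k+1}\overline w/|w|$ and $\theta:=|v-u_k|\leq2r$. For $0\leq t\leq1$ let $b:=t(v-u_k)$. Since $|u_k+b|\leq r$, we have $w+b\in P$. Then (\ref{e33}) gives
$$I(f_{k+1}(w))\geq r-|u_{k+1}-X|,\qquad{\rm where}\ X:=2wb+b^2.$$
If $|u_{k+1}|\leq r/2$, we take $t=0$ and obtain (\ref{e36}). Otherwise we use $w\overline{\nu_{k+1}}=|w|\overline v/r$ and $2\re((v-u_k)\overline v)\geq\theta^2$ to get
$$\re(X\overline{\nu_{k+1}})\geq\frac{t\rho}{r}\theta^2-t^2\theta^2,\qquad|X|\preccurlyeq t\theta.$$
Therefore $|u_{k+1}-X|^2\leq r^2-t\rho\theta^2+Ct^2\theta^2$ for a constant $C$. A small fixed $t>0$ gives (\ref{e36}).

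\vspace{0.2cm}
\noindent\emph{Step 3: An alternative in bounded time}

\vspace{0.2cm}
\noindent Set $\Theta_k:=\theta_k(x_k)+\theta_k(z_k)$. We will use the elementary relations
\begin{equation}\label{e37}
h_{k+1}=|x_k+z_k|h_k\leq2Rh_k,\qquad e_{k+1}\leq4Re_k.
\end{equation}

\noindent{\bf Claim 2.} There are $N\geq1$ and $\eta>0$ with the following property. If $x,z\in J(\omega)$ satisfy $0<h_0\leq\eta$ and $q_0\leq\eta$, then for some $1\leq k\leq N$
$$\Theta_k\geq\eta h_0\qquad{\rm or}\qquad h_k\leq h_0/2.$$

Suppose not, and for each $j$ choose a counterexample $(\omega,x,z)$ with $N=j$ and $\eta=1/j$. We omit the index $j$. After passing to a subsequence, each $u_k$ converges to some $u_k^*$, each $x_k$ converges to some $\xi_k$, and $(z-x)/h_0$ converges to some $\tau_0$. By (\ref{e37}) and (\ref{e35}), we have $z_k\to\xi_k\in P$ and $2\rho\leq|\xi_k|\leq R$. Moreover $\xi_{k+1}=\xi_k^2+a+u_{k+1}^*$ and
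$$\frac{z_k-x_k}{h_0}\longrightarrow\tau_k:=\tau_0\prod_{i<k}2\xi_i,\qquad|\tau_k|\geq\frac12.$$

For each $k\geq1$ we have $\Theta_k=o(h_0)$. This gives first $|u_k^*|=r$ for all $k\geq1$, and then $u_{k+1}^*=u_k^*\xi_k/|\xi_k|$. Since
$$\Theta_k\geq r\Big|\frac{x_k}{|x_k|}-\frac{z_k}{|z_k|}\Big|,$$
it also gives $\im(\tau_k/\xi_k)=0$.

Let $y\in P$ be nearest to $x_{k-1}$. As $q_0\to0$, (\ref{e37}) gives $y^2=x_{k-1}^2+o(h_0)$. Since $z_k\notin O$, (\ref{e33}) yields
$$|u_k+h_0\tau_k+o(h_0)|=|z_k-y^2-a|\geq r\geq|u_k|.$$
Hence $\re(\tau_k\overline{u_k^*})\geq0$. Exchanging $x$ and $z$ gives the opposite inequality. As $\tau_k$ is a nonzero real multiple of $\xi_k$, we get $\re(\xi_k\overline{u_k^*})=0$. Thus $(\xi_k,u_k^*)_{k\geq1}$ contradicts Lemma \ref{L32}, and Claim 2 is proved.

\vspace{0.2cm}
\noindent\emph{Step 4: A decreasing quantity}

\vspace{0.2cm}
\noindent Assume $0<h_0\leq\delta$ and $q_0\leq\delta$, where $\delta\leq\eta$ is small. The constants $C_1,C_2,\gamma_2>0$ below do not depend on $\delta$. By (\ref{e37}) and (\ref{e35}), for $0\leq k\leq N+1$,
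\begin{equation}\label{e38}
|x_k|,|z_k|\geq2\rho\qquad{\rm and}\qquad C_1^{-1}h_0\leq h_k\leq C_1h_0.
\end{equation}
Let $y,y'\in P$ be nearest to $x,z$, and let $y_k:=F_k(y)$ and $y_k':=F_k(y')$. These points lie in $P$. Repeated use of (\ref{e31}) gives
$$|y_k-x_k|+|y_k'-z_k|\leq q_0(1+C_2h_0)h_k,\qquad k\leq N+1.$$
Together with (\ref{e32}), this implies
\begin{equation}\label{e39}
q_k\leq q_0+C_2\delta h_0-\frac{I(y_k)+I(y_k')}{h_k},\qquad k\leq N+1.
\end{equation}

Let $k$ be given by Claim 2. Suppose first that $\Theta_k\geq\eta h_0$. The function $\theta_k$ is $(2r/\rho)$-Lipschitz on $\{|w|\geq\rho\}$. So for small $\delta$ we have $\theta_k(y_k)+\theta_k(y_k')\geq\eta h_0/2$. By (\ref{e36}), $h_0^2\preccurlyeq I(y_{k+1})+I(y_{k+1}')$. In this case we put $n:=k+1$, and in the other case we put $n:=k$. By (\ref{e38}) and (\ref{e39}), one of the following holds:
\begin{itemize}
\item $q_n\leq q_0+C_2\delta h_0-\gamma_2h_0$ and $h_n\leq C_1h_0$;
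\item $q_n\leq q_0+C_2\delta h_0$ and $h_n\leq h_0/2$.
\end{itemize}
Set $\beta:=\min\{1,\gamma_2/C_1\}$ and $L_k:=q_k+\beta h_k$, and decrease $\delta$ so that $C_2\delta\leq\beta/4$. In both cases
\begin{equation}\label{e310}
L_n\leq L_0-\beta h_0/4.
\end{equation}

Finally, let $\kappa:=\beta\delta/2$, and suppose that $0<h_0\leq\kappa$ and $q_0<\kappa$. Then $L_0\leq\beta\delta$. The inequality $L_k\leq\beta\delta$ implies $h_k\leq\delta$ and $q_k\leq\delta$, so (\ref{e310}) can be applied again at time $n$, and so on. We obtain times $0=n_0<n_1<\cdots$, with gaps at most $N+1$, such that $\sum_ih_{n_i}<\infty$. By (\ref{e38}), all $h_k$ are positive and $\sum_kh_k^2/h_{k+1}<\infty$. This contradicts Lemma \ref{L31}. \qed

\section{Holes in the Julia set}
We continue to assume $O\neq\C$. The next two lemmas supply the holes used in the proof of Theorem \ref{T1}. The first gives a hole that can be reached without approaching $P$. The second deals with an orbit that comes much closer to $P$ in a single step.

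\begin{lemma}\label{L41}
There is $\alpha_1>0$ with the following property. If $x\in J(\omega)$ and $d:=D(x)>0$, then there is a path of length at most $8d$ from $x$ to a point $w$ such that $D\geq\alpha_1d$ along the path and $\B(w,\alpha_1d)\cap J(\omega)=\emptyset$.
\end{lemma}

\begin{lemma}\label{L42}
There is $0<\alpha_2<1$ with the following property. If $f\in\cB$, $|x|\leq R$, $|f(x)|\leq R$, $0<t\leq2R$ and
$$D(f(x))\leq\alpha_2t|f'(x)|,$$
then $\B(x,t/2)$ contains a disk of radius $\asymp t$ which $f$ maps into $O$.
\end{lemma}

\begin{proof}[The proof of Lemma \ref{L41}]
Let $y\in P$ be nearest to $x$. Let $\kappa$ be as in Proposition \ref{P1}, and set $\epsilon:=\kappa/8$. By Lemma \ref{L21}(b) with $s=\kappa d/(4R)$, there is $y'\in P$ such that $l:=|y'-y|$ satisfies
$$l\asymp d,\qquad l\leq d,\qquad l\leq\kappa/2.$$
On the segment $[x,y]$ we have $D(w)=|w-y|$. Let $w_0$ and $w_1$ be the points of this segment at distances $l$ and $\epsilon l$ from $y$. Starting at $w_0$, follow the circle $|w-y|=l$ towards $y'$, and stop at the first point $w_2$ with $D(w_2)=\epsilon l$. Each of $w_1$ and $w_2$ is joined to $x$ by a path of length at most $8d$ along which $D\geq\epsilon l$.

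Suppose that $J(\omega)$ contains points $x'\in\B(w_1,\epsilon l)$ and $z'\in\B(w_2,\epsilon l)$. Then
$$l/2<(1-3\epsilon)l\leq|x'-z'|\leq(1+3\epsilon)l\leq\kappa,\qquad D(x')+D(z')\leq4\epsilon l=\kappa l/2.$$
This contradicts Proposition \ref{P1}. So we can take $w=w_1$ or $w=w_2$.
\end{proof}

\begin{proof}[The proof of Lemma \ref{L42}]
Let $B$ be the closed disk $|z-x|\leq t/4$, and let $M:=\max_B|f-f(x)|$. Then $0<M\preccurlyeq1$ and $|f'(x)|\leq4M/t$. Since $f$ has degree $m$, we also have $|f'|\preccurlyeq M/t$ on $\B(x,t/2)$.

Put $\gamma:=1/(2^m+1)$. If $f-w$ has no zero in $B$, then factoring it into linear terms gives $|f-w|\leq2^m|f(x)-w|$ on $B$, and so $|f(x)-w|\geq\gamma M$. Thus $f(B)\supseteq\B(f(x),\gamma M)$.

Take $\alpha_2:=\gamma/8$. Then $D(f(x))\leq\gamma M/2$. By Lemma \ref{L21}(b), the set $O\cap\B(f(x),\gamma M)$ contains a disk of radius $\asymp M$. Its center has a preimage in $B$. By the bound on $f'$, a disk of radius $\asymp t$ about this preimage has the required properties.
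\end{proof}

\section{Words with Julia sets of positive area}
In this section we treat the case $O=\C$. We need the following two results, from \cite{BC} and \cite[Chapter IV]{DH} respectively.

\begin{theorem}[Buff and Ch\'eritat]\label{TBC}
There is a quadratic polynomial whose Julia set is connected and has positive area.
\end{theorem}

\begin{theorem}[Douady and Hubbard]\label{TDH}
Let $g_t:U_t\to V$, $t\in\Lambda$, be an analytic family of quadratic-like maps over a Jordan domain $\Lambda$, with critical point $c$. Assume that its connectedness locus is compact, and that $g_t(c)-c$ winds once around $0$ when $t$ describes a Jordan curve close to $\partial\Lambda$ surrounding this locus. Then every quadratic polynomial with connected Julia set is hybrid equivalent to some $g_t$.
\end{theorem}

\begin{proposition}\label{P2}
If $O=\C$, then some word has a Julia set of positive area.
\end{proposition}

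\begin{proof}
We adapt the standard construction of quadratic-like families near a Misiurewicz parameter \cite{DH,Mc}.

Fix $f_0\in\Gamma$, and let $p$ be a repelling fixed point, with multiplier $\lambda$, of an iterate $H$ of $f_0$. Since $p\in O$, we can write $p=H_1(v)$. Here $v=f(c)$ is a critical value of some $f\in\cB_0$, and $H_1$ is a word or the identity. We may assume that the critical point $c$ is simple. For type (II) this is automatic. For type (I), add to $f$ a small multiple of $z$ to make all critical points simple, and then a small constant to restore the critical value $v$.

Let $L$ be the entire function with $L(0)=p$, $L'(0)=1$ and $L(\lambda\zeta)=H(L(\zeta))$. The function $f_0\circ L$ omits at most one value and has at most countably many critical values. So there is a small constant $b$ such that $f_0+b\in\cB_0$ and $(f_0+b)\circ L$ takes the value $c$ at a non-critical point $\zeta_0\neq0$. Let $\psi$ be the corresponding inverse branch. Choose a disk $V=\B(c,s)$ such that $\psi$ is univalent and nonzero on a neighborhood of $\overline V$.

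For large $k$, the set $V_k:=L(\lambda^{-k}\psi(V))$ is a Jordan domain which $(f_0+b)\circ H^{\circ k}$ maps conformally onto $V$. The closures of these domains tend to $p$ and do not contain $p$. Hence, for large $k$, they contain no critical value of $H_1$. We thus find a Jordan domain $\Lambda$, contained in an arbitrarily small neighborhood of $v$, which the word
$$G:=(f_0+b)\circ H^{\circ k}\circ H_1$$
maps conformally onto $V$.

For $t\in\Lambda$, the polynomial $g_t:=G\circ(f+t-v)$ is a word. Near $c$ write $f-v=\chi^2$, with $\chi$ univalent and $\chi(c)=0$. Set
$$U_t:=\chi^{-1}(\{\zeta:\zeta^2+t\in\Lambda\}).$$
If $k$ is large, then $U_t\subseteq\B(c,s/2)$ for all $t\in\Lambda$, and $g_t:U_t\to V$ is an analytic family of quadratic-like maps. Its critical value is $g_t(c)=G(t)$. So the connectedness locus is a closed subset of the compact set $\{t\in\Lambda:|G(t)-c|\leq s/2\}$, and the winding number is one.

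By Theorems \ref{TBC} and \ref{TDH}, some $g_t:U_t\to V$ is hybrid equivalent to a polynomial whose Julia set has positive area. Quasiconformal maps preserve null sets, so the Julia set of this restriction has positive area. It is contained in $J(g_t)$.
\end{proof}

\section{The proof of Theorem \ref{T1}}
If $O=\C$, then Proposition \ref{P2} shows that (5) fails. So does (1), because hyperbolic Julia sets have zero area. If $O\neq\C$, then (1) holds by Lemma \ref{L21}(c). It therefore remains to prove
$$O\neq\C\ \Longrightarrow\ (2)\ \Longrightarrow\ (3)\ \Longrightarrow\ (4)\ \Longrightarrow\ (5).$$
Assume $O\neq\C$. Fix $\omega\in\cB^{\N}$, $x\in J(\omega)$ and $0<s\leq1$. In Steps 1--3 we find a disk disjoint from $J(\omega)$, of radius $\asymp s$ and at distance $\preccurlyeq s$ from $x$.

\vspace{0.2cm}
\noindent\emph{Step 1: Choose the time}

\vspace{0.2cm}
\noindent Let $x_n:=F_n(x)$. By Lemma \ref{L21}(a), $F_n$ is a covering over $\C\setminus P$. If $D(x_n)>0$, let $g_n$ be the univalent inverse branch of $F_n$ on $\B(x_n,D(x_n))$ with $g_n(x_n)=x$, and set
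$$s_n:=\frac{D(x_n)}{|F_n'(x)|}.$$
If $D(x_n)=0$, set $s_n:=0$.

If $s_n\geq s$ for all $n$, the Koebe one-quarter theorem gives
$$F_n(\B(x,s/4))\subseteq\B(x_n,D(x_n))\subseteq\B(0,3R)$$
for all $n$. This is impossible since $x\in J(\omega)$. Let $n$ be the first index with $s_n<s$. If $n=0$, then $D(x)<s$, and Lemma \ref{L21}(b),(c) gives the required disk. From now on let $n\geq1$.

\vspace{0.2cm}
\noindent\emph{Step 2: The case $s_n\geq\alpha_2s$}

\vspace{0.2cm}
\noindent Apply Lemma \ref{L41} to $x_n\in J(\omega^n)$, with $d=D(x_n)$. We continue $g_n$ analytically along the resulting path from $x_n$ to $w$. Each disk of radius $\alpha_1d$ centered on the path avoids $P$, so the continuation is univalent on it. The path has length at most $8d$. A bounded number of applications of the Koebe distortion theorem therefore gives $|g_n'|\asymp|g_n'(x_n)|$ along the path.

It follows that $|g_n(w)-x|\preccurlyeq s_n$, and that $g_n(\B(w,\alpha_1d))$ contains a disk of radius $\asymp s_n\asymp s$ about $g_n(w)$. This disk is disjoint from $J(\omega)$.

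\vspace{0.2cm}
\noindent\emph{Step 3: The case $s_n<\alpha_2s$}

\vspace{0.2cm}
\noindent Put $t:=s|F_{n-1}'(x)|$. Since $s_{n-1}\geq s$, we have $0<t\leq D(x_{n-1})\leq2R$. Moreover
$$D(x_n)\leq\alpha_2t|f_n'(x_{n-1})|.$$
By Lemma \ref{L42}, $\B(x_{n-1},t/2)$ contains a disk of radius $\asymp t$ which $f_n$ maps into $O$. This disk is disjoint from $J(\omega^{n-1})$. The branch $g_{n-1}$ is univalent on $\B(x_{n-1},t)$, and $t|g_{n-1}'(x_{n-1})|=s$. By the Koebe theorem, the image of the disk under $g_{n-1}$ contains a disk of the required kind.

\vspace{0.2cm}
\noindent\emph{Step 4: From holes to dimension}

\vspace{0.2cm}
\noindent The constants in Steps 1--3 do not depend on $\omega$, $x$ or $s$. Replacing $s$ by a small fixed multiple of itself, we obtain (2).

By (2), there is an integer $N\geq2$, depending only on $\alpha$, such that whenever a square of side at most $1$ is divided into $N^2$ equal squares, one of them misses $J(\omega)$. Hence $J(\omega)$ is covered by $\mathcal O((N^2-1)^k)$ squares of side $N^{-k}$. This gives (3) with $d=\log(N^2-1)/\log N$. The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (5) are immediate. \qed

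\section{The proofs of Theorems \ref{T2} and \ref{T3}}

\noindent{\bf The proof of Theorem \ref{T2}:}
By \cite[Theorem 1.1]{BBR}, $J(\omega)$ is connected if and only if the orbit of $0$ under $\omega^n$ is bounded for every $n\geq0$. Thus all the Julia sets are connected if and only if $P$ is bounded. By the previous section, all of them have zero area if and only if $O\neq\C$. So we only have to show that $O\neq\C$ implies that $O$ is bounded.

Let $c_*\in\B(a,r)$ belong to the Mandelbrot set, and let $K$ be the filled Julia set of $z^2+c_*$. The set $X_n:=\{F_n(0):f_1,\cdots,f_n\in\cB_0\}$ is connected and meets $K$. By Lemma \ref{L21}(c), it does not meet $\partial K$. Hence $O=\bigcup_{n\geq1}X_n\subseteq K$. \qed

\vspace{0.2cm}
\noindent{\bf The proof of Theorem \ref{T3}:}
Let $a=0$. If $r=1/4$, every map of $\cB$ sends the disk $|z|\leq1/2$ into itself, so $P$ is bounded. If $r>1/4$, some constant sequence has a disconnected Julia set. The assertions on dimension and area thus follow from Theorems \ref{T1} and \ref{T2}.

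It remains to show that $J(\omega)$ is a Jordan curve when $r=1/4$. We use weakly contracting inverse branches, as in the argument of Douady and Hubbard for a parabolic polynomial. In the coordinate $\zeta=2z$ the maps become $(\zeta^2+b_n)/2$ with $|b_n|\leq1$. They preserve the open and the closed unit disk, and every point with $|\zeta|>3$ escapes. Hence all the Julia sets lie in $\exp(S)$, where
$$S:=\{w:0\leq\re w\leq\log3\}.$$

\vspace{0.1cm}
\noindent\emph{Step 1: Lift the inverse branches}

\vspace{0.2cm}
\noindent For $|b|\leq1$ and $w\in S$ define, with the principal logarithm,
$$\varphi_b(w):=\frac12\big(w+\log(2-be^{-w})\big).$$
Then $(e^{2\varphi_b(w)}+b)/2=e^w$ and $\varphi_b(w+2\pi i)=\varphi_b(w)+\pi i$. These two identities show that $\varphi_b$ is injective. Moreover
$$\varphi_b(S)\subseteq S,\qquad\Big|\varphi_b(w)-\frac w2\Big|\leq1,\qquad\varphi_b'(w)=\frac1{2-be^{-w}}.$$
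Thus $|\varphi_b'|\leq1$ on the convex set $S$, with equality at most on a discrete set. By compactness and periodicity, for each $\epsilon>0$ the maps $\varphi_b$ contract all distances between $\epsilon$ and $2$ by a common factor less than $1$.

Set $\Phi_n:=\varphi_{b_1}\circ\cdots\circ\varphi_{b_n}$. We conclude that there are numbers $\epsilon_n\to0$, independent of $\omega$, such that
\begin{equation}\label{e71}
|\Phi_n(w)-\Phi_n(w')|\leq\epsilon_n\qquad{\rm for}\ w,w'\in S,\ |w-w'|\leq2.
\end{equation}
We also have $|\Phi_n(w)-2^{-n}w|\leq2$ on $S$.

\vspace{0.2cm}
\noindent\emph{Step 2: Construct the curve}

\vspace{0.2cm}
\noindent Let $\psi_n(t):=\Phi_n(2^nit)$ for $t\in\R$. The last inequality, applied to $\omega^n$, gives $\psi_{n+k}(t)=\Phi_n(w)$ for some $w\in S$ with $|w-2^nit|\leq2$. By (\ref{e71}), $\psi_n$ converges uniformly to a continuous function $\psi_\omega$. It satisfies
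$$\psi_\omega(t+2\pi)=\psi_\omega(t)+2\pi i,\qquad|\psi_\omega(t)-it|\leq2,\qquad\psi_\omega(t)=\Phi_n(\psi_{\omega^n}(2^nt)).$$
If $\psi_\omega(t)=\psi_\omega(t')$, the injectivity of $\Phi_n$ gives $2^n|t-t'|\leq4$ for all $n$, and so $t=t'$. Hence $\exp(\psi_\omega(\R))$ is a Jordan curve.

\vspace{0.2cm}
\noindent\emph{Step 3: Identify the curve}

\vspace{0.2cm}
\noindent For $w\in S$, the $2^n$ points $\exp\Phi_n(w+2\pi ik)$, $0\leq k<2^n$, are distinct. So they are all the preimages of $e^w$ under $F_n$. Thus $J(\omega)\subseteq\exp\Phi_n(S)$ for every $n$, and (\ref{e71}) gives $J(\omega)\subseteq\exp(\psi_\omega(\R))$.

Conversely, $\exp\psi_n(t)$ has a bounded orbit, while $\exp\Phi_n(\log3+2^nit)$ lies in the closure of the escaping set. By (\ref{e71}), both points tend to $\exp\psi_\omega(t)$, which therefore belongs to $J(\omega)$. \qed

\section{Appendix A}
We prove Lemma \ref{L32}. Recall that $\cB$ is of type (II) and $O\neq\C$. Suppose that a sequence as in the lemma exists, and put $c_k:=a+u_k$ and $f_k(z):=z^2+c_k$.

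\vspace{0.2cm}
\noindent\emph{Step 1: Reduce to a real polynomial}

\vspace{0.2cm}
\noindent Let $\sigma_k:=iu_k/r$. By (\ref{e34}), $\xi_k=t_k\sigma_k$ with $t_k\in\R\setminus\{0\}$, and
$$\sigma_{k+1}={\rm sgn}(t_k)\sigma_k^2,\qquad c_{k+1}=b_{k+1}\sigma_{k+1},\qquad{\rm where}\ b_{k+1}:=t_{k+1}-t_k|t_k|\in\R.$$
For $k\geq2$ this gives $\re(c_k\overline{u_k})=0$, that is, $\re(a\overline{u_k})=-r^2$. This equation has at most two solutions on the circle $|u|=r$, and they cannot be opposite. Since $\sigma_{k+1}=\pm\sigma_k^2$, the value $u_k$ determines $u_{k+1}$. Hence $u_{k+2}=u_k$ for $k\geq3$. The same periodicity holds for $\sigma_k$, $c_k$, $b_k$ and ${\rm sgn}(t_k)$.

The map $f_{k+1}$ sends $\zeta\sigma_k$ to $({\rm sgn}(t_k)\zeta^2+b_{k+1})\sigma_{k+1}$. So in the coordinate $\zeta=z/\sigma_3$, the polynomial $G:=f_5\circ f_4$ has real coefficients. For odd $k\geq3$,
$$G(t_k)=t_{k+2},\qquad G'(t_k)=4|t_kt_{k+1}|.$$
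The maps $t\mapsto t|t|+b$ are increasing, so the bounded sequence $t_3,t_5,\cdots$ is monotone. It converges to a real fixed point of $G$ which lies in $P$. Its multiplier $\lambda$ satisfies $\lambda\geq1$, since $\inf_n\prod_{k=1}^n|2\xi_k|>0$.

We translate the coordinate so that this fixed point is $0$, and keep the names $O$ and $P$. Then $0\in J(G)$. The set $J(G)$ is symmetric about $\R$ and disjoint from $O$.

Put $\Delta:=\B(ir,r)$. Since $u_5=-ir\sigma_3$, the parameter $c_5+w\sigma_3$ lies in $\B(a,r)$ exactly when $w\in\Delta$. Lemma \ref{L21}(a) therefore gives
\begin{equation}\label{e81}
G(P)+\Delta\subseteq O,\qquad G(P)+\overline\Delta\subseteq P.
\end{equation}
In particular $\Delta\subseteq O$. Finally, every nonempty relatively open subset of $J(G)$ is mapped onto $J(G)$ by some iterate. As $G$ is real, we have:
\begin{itemize}
\item[($*$)] if a nonempty relatively open subset of $J(G)$ lies in $\R$, then $J(G)\subseteq\R$.
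\end{itemize}

\vspace{0.1cm}
\noindent\emph{Step 2: The case $\lambda>1$}

\vspace{0.2cm}
\noindent The linearizing coordinate at $0$ is real. So the local backward orbit of a small $\zeta$ with $\im\zeta>0$ tends to $0$ at a nonzero angle with $\R$, and enters $\Delta$. As $G(O)\subseteq O$, there is a disk $B$ centered at $0$ whose open upper half lies in $O$. By symmetry and ($*$), $J(G)\subseteq\R$.

The iterated preimages of $0$ are dense in the perfect set $J(G)$. Hence some iterate $G^{\circ n}$ has a real zero $\zeta_1\neq0$ in $B$. Choose $\zeta_1$ so that $G^{\circ n}$ has no zero strictly between $0$ and $\zeta_1$. Since $(G^{\circ n})'(0)>0$, we have $(G^{\circ n})'(\zeta_1)\leq0$. Consequently, the image under $G^{\circ n}$ of the closed upper half of $B$ contains a closed lower half-disk centered at $0$.

Thus $P$, and hence $G(P)$, contains a neighborhood of $0$. By (\ref{e81}), $0\in O$. This contradicts $0\in J(G)$.

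\vspace{0.2cm}
\noindent\emph{Step 3: The case $\lambda=1$}

\vspace{0.2cm}
\noindent Write $G(\zeta)=\zeta+A\zeta^{\mu+1}+\cdots$ with $A\in\R\setminus\{0\}$ and $\mu\geq1$. Since $G$ has a parabolic basin, its Fatou set is disconnected, so $J(G)\not\subseteq\R$. By ($*$), non-real points of $J(G)$ accumulate at $0$. Near $0$ they lie in the repelling petals.

We therefore find a local backward orbit $\zeta_j\to0$ in $J(G)$ with $\im\zeta_j>0$. It is tangent to a repelling direction, and this direction is real because $\zeta_j\notin\Delta$. The reflection $\zeta\mapsto-\overline\zeta$ preserves $\Delta$, so we may assume that the direction is positive. Then $A>0$. In the rest of the proof, constants may depend on $G$ and on this orbit, but not on $j$.

Let $\Phi$ be a Fatou coordinate on a symmetric repelling petal around the positive axis, chosen real on $\R$. It is univalent, and $|\Phi'(\zeta)|\asymp|\zeta|^{-\mu-1}$ near $0$ in a sector around this axis. For large $j$, $\im\Phi(\zeta_j)$ is a nonzero constant. Put $s:=\re\zeta_j$. Integrating $\Phi'$ from $s$ to $\zeta_j$, we get
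\begin{equation}\label{e82}
s^{\mu+1}\preccurlyeq\im\zeta_j.
\end{equation}

We now construct a point of $G(P)$ just below $\zeta_j$. Let $j$ be large and $\eta:=s^{\mu+1}$. Then $\eta+i\eta^2/r\in\overline\Delta$. By (\ref{e81}), the points
$$w_0:=0,\qquad w_{n+1}:=G(w_n)+\eta+i\eta^2/r$$
all lie in $P$. For $0\leq\re w\leq s$ and $|\im w|\leq s$ we have
$$G(w)=G(\re w)+i\im w+\mathcal O(s^\mu|\im w|),\qquad0\leq G(\re w)-\re w\preccurlyeq\eta.$$
So, as long as $w_n$ stays in this rectangle,
$$|\im w_{n+1}|\leq(1+Cs^\mu)|\im w_n|+\eta^2/r.$$
By induction, as long as $n\leq3s^{-\mu}$ and $\re w_0,\cdots,\re w_n\leq s$, we obtain
$$|\im w_{n+1}|\leq(n+1)e^{3C}\eta^2/r\preccurlyeq s^{\mu+2},\qquad\eta/2\leq\re w_{n+1}-\re w_n\preccurlyeq\eta.$$
Hence there is a first $n\leq2s^{-\mu}$ with $\re w_{n+1}>s$. For this $n$,
$$|\re G(w_n)-s|\preccurlyeq s^{\mu+1},\qquad|\im G(w_n)|\preccurlyeq s^{\mu+2}.$$

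Write $\zeta_j-G(w_n)=X+iY$. By (\ref{e82}), for large $j$ we have $Y>0$ and $|X|\preccurlyeq s^{\mu+1}\preccurlyeq Y$, while $Y\to0$ as $j\to\infty$. Thus $X^2+Y^2<2rY$ for large $j$, which means $X+iY\in\Delta$. By (\ref{e81}), $\zeta_j\in O$. This contradicts $\zeta_j\in J(G)$, and Lemma \ref{L32} is proved. \qed

\end{document}
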